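\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Free boundary minimal surfaces with a mirror plane]
{Rigidity of free boundary minimal surfaces \\
with a mirror plane \\
via a Hersch--Payne--Schiffer inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an embedded free boundary minimal surface of genus zero in the unit
three-ball, symmetric about a plane that meets all of its $b$ boundary curves.
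We show that it is determined by the ratios of the lengths of these curves.
In particular, if the lengths are equal then it is the $b$-noid.
The proof rests on a sharp bound for the first Steklov eigenvalue, whose test
functions are built from a maximal graph conjugate to the surface.
By the same method we show that the $b$-noid is the only maximiser of the first
normalised Steklov eigenvalue among surfaces with such a reflection.
\end{abstract}

\maketitle

\section{Introduction}

J.\ C.\ C.\ Nitsche showed that a free boundary minimal disc in the unit ball
$\bB^3$ is flat~\cite{Nit}. The embedded annuli have now been classified too:
Parise--Zhu~\cite{PZ}, building on Fraser--Schoen~\cite{FS16}, proved that they are
congruent to the critical catenoid. The purpose of this article is to obtain a
uniqueness theorem for surfaces of genus zero with any number of boundary
components, in the presence of a single reflection symmetry.

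Recall that a compact minimal surface $\Sigma \subset \bB^3$ has \emph{free boundary}
if it meets the unit sphere orthogonally along $\partial\Sigma$. Equivalently, its
coordinate functions solve the Steklov problem
\[
	\Delta f = 0 \text{ in } \Sigma, \qquad
	\partial_\eta f = \sigma f \text{ on } \partial\Sigma
\]
with $\sigma = 1$, where $\eta$ is the outward conormal. Its area and boundary
length are related by $\abs{\partial\Sigma} = 2\abs{\Sigma}$. We write $\sigma_1$ for
the first non-zero Steklov eigenvalue. Chodosh--Gianocca~\cite{CG} recently proved
that $\sigma_1(\Sigma) = 1$ whenever $\Sigma$ is embedded and has genus zero.

The number $b$ of boundary components does not determine such a surface.
Karpukhin--Kusner--McGrath--Stern~\cite[Thm.~1.3]{KKMS} produced at least
$\lfloor (b-2)/4 \rfloor + 1$ examples for every $b$. We therefore work in a smaller
class. For $b \geq 2$, let $\calF_b$ be the set of compact, connected, properly
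embedded free boundary minimal surfaces in $\bB^3$ with genus zero and $b$ boundary
components, which are symmetric about the horizontal plane $\Pi$ through the origin,
and all of whose boundary components meet $\Pi$. These components come in a cyclic
order, which is defined up to reversal, and we always number them in this order.

The critical catenoid belongs to $\calF_2$ once its axis is placed in $\Pi$.
For every $b \geq 3$, the class $\calF_b$ contains the \emph{$b$-noid} $N_b$
of~\cite[Thm.~9.15]{KKMS}. This is also symmetric about $b$ equally spaced vertical
planes, and the rotation by $2\pi/b$ permutes its boundary components cyclically.
For large $b$, surfaces with the same symmetries had been constructed earlier by
Folha--Pacard--Zolotareva~\cite{FPZ}. Under this full symmetry assumption,
Seo~\cite{Seo} computed $\sigma_1$, and Tran~\cite{Tra} showed that the Morse index
is $2b$ and the nullity is three.

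We assume only the reflection in $\Pi$, and prove that $b-1$ numbers suffice
to identify a surface in $\calF_b$.

\begin{thm}
\label{thm_main}
Let $b \geq 2$, and let $\Sigma, \Sigma' \in \calF_b$ have boundary lengths
$(L_1,\dots,L_b)$ and $(L_1',\dots,L_b')$. If these two vectors are proportional,
then there is $A \in O(3)$ which maps $\Sigma'$ onto $\Sigma$ and respects the
numbering of the boundary components.
\end{thm}

The proof is completed in Section~\ref{sec_rigidity}. We use each of the two surfaces
to build test functions on the other, and then analyse the case of equality.
Comparing a surface with a renumbered copy of itself, or with $N_b$, gives the following.

\begin{cor}
\label{cor_symmetry}
Let $\Sigma \in \calF_b$. Every dihedral permutation of its boundary components
that preserves their lengths is induced by an isometry of $\bB^3$ preserving $\Sigma$.
If $b \geq 3$ and all lengths are equal, then $\Sigma$ is congruent to $N_b$.
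\end{cor}

We do not prove that the lengths are necessarily equal, nor that a surface with three
boundary components must have a mirror plane. Thus we leave open whether $N_b$ is the
only element of $\calF_b$ up to congruence.

There are two earlier rigidity theorems of a similar nature. Montiel--Ros~\cite{MR}
showed that a conformal class on a closed surface contains essentially at most one metric
induced by a minimal immersion into a sphere by first eigenfunctions; the comparison
of two surfaces in both directions goes back to them. Cos\'in--Ros~\cite{CR} used
conjugate surfaces to classify the Alexandrov-embedded genus zero minimal surfaces in
$\bR^3$ with coplanar catenoidal ends in terms of their flux polygons.
In Theorem~\ref{thm_main} neither the conformal class nor the fluxes are prescribed.
We handle this with an eigenvalue bound that is independent of the conformal class,
in the manner of Hersch--Payne--Schiffer~\cite{HPS}.

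Let $M$ be a compact, connected, oriented Riemannian surface of genus zero with
non-empty boundary. We call $M$ \emph{mirrored} if it has an orientation-reversing
isometric involution that maps every boundary component to itself. Again the components
are cyclically ordered, and the elements of $\calF_b$ are examples.

\begin{thm}
\label{thm_steklov}
Let $\Sigma \in \calF_b$ have boundary lengths $L_1,\dots,L_b$, and let $M$ be a
mirrored surface with boundary lengths $\ell_1,\dots,\ell_b$. Then
\begin{equation}
	\label{eq_steklov}
	\sigma_1(M) \sum_{i=1}^b L_i \leq \sum_{i=1}^b \frac{L_i^2}{\ell_i}.
\end{equation}
Equality holds if and only if there is a conformal diffeomorphism $M \to \Sigma$ which
respects the numbering and multiplies the length element of the boundary by a constant.
\end{thm}

When $\Sigma = N_b$ the test functions can be rearranged by a form of Dubinin's
\emph{dissymmetrisation}~\cite{Dub}. This removes the dependence on the individual
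lengths, and solves the maximisation problem for $\sigma_1$ on mirrored surfaces.

\begin{thm}
\label{thm_max}
Let $b \geq 3$ and let $M$ be a mirrored surface with at most $b$ boundary components. Then
\[
	\sigma_1(M) \abs{\partial M} \leq 2 \abs{N_b}.
\]
Equality holds if and only if there is a conformal diffeomorphism $M \to N_b$ which
multiplies the length element of the boundary by a constant.
\end{thm}

\begin{cor}
\label{cor_area}
For $b \geq 3$, the $b$-noid is the unique surface of largest area in
$\calF_2 \cup \dots \cup \calF_b$, up to congruence. In particular $\abs{N_b}$ is
strictly increasing in $b$.
\end{cor}

Theorem~\ref{thm_max} and Corollary~\ref{cor_area} need only a different choice of
test functions, which is described in Appendix~\ref{app_modifications}.

\section{Preliminary results}

\subsection{Mirrored surfaces}

Let $M$ be a mirrored surface with $b$ boundary components and involution $\iota$.
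This reverses the orientation of each boundary circle, and so fixes two points on it.
After capping off the boundary with discs, $\iota$ extends to an orientation-reversing
involution of the sphere with fixed points, which is topologically a reflection.
Hence the fixed set of $\iota$ consists of $b$ disjoint geodesic arcs orthogonal to
$\partial M$, which we call \emph{seams}. They cut $M$ into two closed discs that are
exchanged by $\iota$.

Choose one of these, and call it the \emph{half} $H$ of $M$. We write $H^\circ$ for its
interior. Along $\partial H$ the seams alternate with arcs
$\Gamma_1,\dots,\Gamma_b \subset \partial M$, where $\Gamma_i$ is half of the $i$-th
boundary component; this defines the cyclic order. We orient $M$ so that the numbering
increases along $\partial H$. We put $\Gamma = \cup_i \Gamma_i$, and use a dot for the
derivative with respect to arclength on $\Gamma$.

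\begin{lem}
\label{lem_test}
Let $f \in W^{1,2}(H)$. If either $\int_\Gamma f = 0$ or $f$ vanishes on the seams, then
\[
	\sigma_1(M) \int_\Gamma f^2 \leq \int_H \abs{\nabla f}^2.
\]
In case of equality the even, respectively odd, extension of $f$ lies in the
$\sigma_1(M)$-eigenspace, and in particular is smooth on $M$.
\end{lem}

\begin{proof}
In either case the extension lies in $W^{1,2}(M)$ and has mean zero on $\partial M$,
so this is the variational characterisation of $\sigma_1(M)$.
\end{proof}

\subsection{The coordinate functions}

Let $\Sigma \in \calF_b$. We write $X = (x,z) \in \bR^2 \times \bR$ for the position
vector, so that $\Pi = \{z = 0\}$. As $b \geq 2$, the surface does not lie in a plane.
The reflection in $\Pi$ therefore restricts to a non-trivial isometry of $\Sigma$.
It fixes a point on every boundary component, along with the conormal $\eta = X$ there.
Thus it preserves the components and reverses the orientation, and $\Sigma$ is mirrored.
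Its seams make up $\Sigma \cap \Pi$, and we take $H = \Sigma \cap \{z \geq 0\}$.
Integrating by parts on $\Sigma$ and using the symmetry, we have
\begin{equation}
	\label{eq_coordinates}
	\int_\Gamma x = 0, \qquad
	\int_H \abs{\nabla x}^2 = \int_\Gamma \abs{x}^2, \qquad
	\int_H \abs{\nabla z}^2 = \int_\Gamma z^2.
\end{equation}

We use three results from the literature.
\begin{enumerate}[label = (\Alph*)]
	\item \label{it_cg} Every embedded free boundary minimal surface of genus zero in
	$\bB^3$ has $\sigma_1 = 1$~\cite{CG}.
	\item \label{it_mult} On a compact orientable surface of genus zero, $\sigma_1$ has
	multiplicity at most three~\cite[Thm.~2.3]{FS16}.
	\item \label{it_courant} If $f$ is an eigenfunction for $\sigma_1$, then the sets
	$\{f > 0\}$ and $\{f < 0\}$ are connected. This is Courant's theorem for the
	Steklov problem; see~\cite{GP}.
\end{enumerate}
By~\ref{it_cg} and~\ref{it_mult}, the first eigenspace of $\Sigma$ is spanned by its
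coordinate functions.

\subsection{Harmonic maps onto convex domains}

Call a continuous function on a circle \emph{unimodal} if it is not constant, and the
circle is the union of two arcs on each of which it is weakly monotone. The next
lemma is a form of the Rad\'o--Kneser--Choquet theorem~\cite{Dur}. We recall the
argument, as our boundary maps are not injective.

\begin{lem}
\label{lem_rkc}
Let $H$ be the half of a mirrored surface, and let $v: H \to \bR^2$ be continuous, and
harmonic in $H^\circ$. Suppose that $a \cdot v$ is unimodal on $\partial H$ for every
$a \in \bR^2 \setminus \{0\}$. Then $v$ maps $H^\circ$ diffeomorphically onto the interior
$\Omega$ of the convex hull of $v(\partial H)$. Moreover
$v(\partial H) = \partial \Omega$, and $v^{-1}(q)$ is connected for all
$q \in \partial\Omega$.
\end{lem}

\begin{proof}
Let $f = a \cdot v$ and $t \in f(H^\circ)$. By the maximum principle every component of
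$\{f > t\}$ meets $\partial H$, and by assumption $\{f > t\} \cap \partial H$ is connected.
Hence $\{f > t\}$ is connected, and so is its intersection with $H^\circ$. The same goes for
$\{f < t\}$.

Around a critical point with value $t$, the function $f - t$ would have at least four
sectors of alternating sign. Joining two positive sectors inside $\{f > t\}$ would give a
Jordan curve separating two negative sectors. This is impossible, so $f$ has no critical
point in $H^\circ$. As $a$ is arbitrary, $v$ is a local diffeomorphism there.

Each component of the curve $\{f = t\} \cap H^\circ$ separates $H^\circ$. As the complement
of the curve has only two components, the curve is connected. If $a^\perp \neq 0$ is
orthogonal to $a$, then $a^\perp \cdot v$ has non-zero derivative along it. Thus the preimage
in $H^\circ$ of any line is either empty or mapped injectively onto a segment. It follows that
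$v$ is injective on $H^\circ$, with open convex image. This image lies in the convex hull of
$v(\partial H)$ and its closure contains $v(\partial H)$, so it equals $\Omega$.

The continuity of the inverse map on $\Omega$ gives $v(\partial H) = \partial\Omega$. Finally,
for $q \in \partial\Omega$ the set $v^{-1}(q)$ is the nested intersection, over $r > 0$, of the
closures of the connected sets $v^{-1}(\Omega \cap B_r(q))$.
\end{proof}

\section{A Hersch--Payne--Schiffer-type inequality}

Hersch--Payne--Schiffer~\cite{HPS} estimate Steklov eigenvalues by prescribing a harmonic
function in terms of the boundary arclength, and testing with it and with its conjugate.
Here we prescribe a closed plane curve. The conjugate of its harmonic extension
supplies two even test functions, and a Lipschitz function on the plane supplies an odd one.

\begin{prop}
\label{prop_hps}
Let $M$ be a mirrored surface with half $H$, and $\sigma = \sigma_1(M)$. Let
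$\psi: \bR^2 \to \bR$ be $1$-Lipschitz, and let $\gamma: \partial H \to \bR^2$ be a Lipschitz
map which sends each seam to a single point, at which $\psi$ vanishes. Let
$U \subset \bR^2 \setminus \gamma(\partial H)$ be an open set around whose points $\gamma$ has
non-zero winding number. Then
\begin{equation}
	\label{eq_hps}
	\frac{1}{\sigma} \int_\Gamma \abs{\dot\gamma}^2
	- \sigma \int_\Gamma (\psi \circ \gamma)^2
	\geq 2 \int_U \sqrt{1 - \abs{\nabla \psi}^2}.
\end{equation}
Let $v: H \to \bR^2$ be the harmonic extension of $\gamma$, and define $u$ by ${*du} = dv$ and
$\int_\Gamma u = 0$. If equality holds in~\eqref{eq_hps}, then
\begin{enumerate}[label = (\roman*), font = \upshape]
	\item \label{it_eigen} the even extensions of $u_1,u_2$ and the odd extension of
	$\psi \circ v$ lie in the $\sigma$-eigenspace of $M$,
	\item \label{it_trace} $u = \dot\gamma / \sigma$ almost everywhere on $\Gamma$,
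	\item \label{it_conformal} the tensor $dv_1^2 + dv_2^2 - d(\psi \circ v)^2$ is almost
	everywhere a multiple of the metric.
\end{enumerate}
\end{prop}

\begin{proof}
As $\gamma$ is Lipschitz, $v$ is continuous on $H$ and has finite energy. The conjugate $u$
exists because $H$ is a disc, and $\abs{\nabla u} = \abs{\nabla v}$. By Stokes' theorem,
\[
	\int_H \langle d\varphi, du_j \rangle = \int_H d\varphi \wedge dv_j
	= \int_\Gamma \varphi \, \dot\gamma_j \qquad (j = 1,2)
\]
for all smooth $\varphi$, and by density for all $\varphi \in W^{1,2}(H)$. (The seams do not
contribute, as $\gamma$ is constant on them.) Take $\varphi = u_j$ and sum over $j$.
With Lemma~\ref{lem_test} this gives
\begin{equation}
	\label{eq_chain}
	\int_H \abs{\nabla u}^2 = \int_\Gamma u \cdot \dot\gamma
	\leq \norm{u}_{L^2(\Gamma)} \norm{\dot\gamma}_{L^2(\Gamma)}
	\leq \sigma^{-1/2} \norm{\nabla u}_{L^2(H)} \norm{\dot\gamma}_{L^2(\Gamma)},
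\end{equation}
and therefore
\begin{equation}
	\label{eq_even}
	\int_H \abs{\nabla v}^2 \leq \frac{1}{\sigma} \int_\Gamma \abs{\dot\gamma}^2.
\end{equation}
The function $\psi \circ v$ lies in $W^{1,2}(H)$ and vanishes on the seams, so that
by Lemma~\ref{lem_test} again,
\begin{equation}
	\label{eq_odd}
	\int_H \abs{\nabla (\psi \circ v)}^2 \geq \sigma \int_\Gamma (\psi \circ \gamma)^2.
\end{equation}

Let $T$ be the tensor in~\ref{it_conformal}. It is non-negative because $\psi$ is
$1$-Lipschitz, whence $\tr T \geq 2 \sqrt{\det T}$, with equality precisely where $T$ is a
multiple of the metric. On the open set where $\det dv \neq 0$ the chain rule applies almost
everywhere, and gives
\[
	\sqrt{\det T} = \abs{\det dv} \, \sqrt{1 - \abs{\nabla\psi}^2 \circ v}.
\]
The assumption on the winding number means that $U \subset v(H^\circ)$. By Sard's theorem and
the area formula,
\begin{equation}
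	\label{eq_area}
	\int_H \abs{\nabla v}^2 - \abs{\nabla (\psi \circ v)}^2 = \int_H \tr T
	\geq 2 \int_H \sqrt{\det T} \geq 2 \int_U \sqrt{1 - \abs{\nabla\psi}^2}.
\end{equation}
Together, \eqref{eq_even}, \eqref{eq_odd} and~\eqref{eq_area} prove~\eqref{eq_hps}.

If~\eqref{eq_hps} is an equality then so are these three, and so is every step
in~\eqref{eq_chain}. Now~\ref{it_eigen} follows from Lemma~\ref{lem_test}
and~\ref{it_conformal} from~\eqref{eq_area}. Lastly, on $\Gamma$ the function $u$ is a
non-negative multiple of $\dot\gamma$ with
$\int_\Gamma u \cdot \dot\gamma = \sigma^{-1} \int_\Gamma \abs{\dot\gamma}^2$,
which gives~\ref{it_trace}.
\end{proof}

\section{Rigidity of the surfaces}
\label{sec_rigidity}

\subsection{The conjugate graph}

Every $\Sigma \in \calF_b$ yields data for which~\eqref{eq_hps} is sharp. Let $H$ be its upper
half, and define $y: H \to \bR^2$, up to a translation, by $dy = {*dx}$. The derivative of $y$
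along $\partial H$ is the outward normal derivative of $x$. As $x$ is even and satisfies the
Steklov condition,
\begin{equation}
	\label{eq_y}
	y \text{ is constant on each seam, and } \dot y = x \text{ on } \Gamma.
\end{equation}
The map $(y,z)$ parametrises the maximal graph in Minkowski space that corresponds to $H$
under Calabi's duality~\cite{Cal}. We verify the properties we need directly.

\begin{lem}
\label{lem_graph}
The map $y$ satisfies the hypotheses of Lemma~\ref{lem_rkc}; let $\Omega = y(H^\circ)$. There
is a $1$-Lipschitz function $\psi: \bR^2 \to \bR$ with $\psi \circ y = z$ on $H$. The tensor
$G = dy_1^2 + dy_2^2 - d\psi^2$ is a smooth Riemannian metric on $\Omega$, the map
$y: H^\circ \to (\Omega,G)$ is conformal, and
\begin{equation}
	\label{eq_graph_area}
	2 \int_\Omega \sqrt{1 - \abs{\nabla\psi}^2} = \int_\Gamma \abs{x}^2 - z^2.
\end{equation}
\end{lem}

\begin{proof}
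Let $a \in \bR^2 \setminus \{0\}$. By~\ref{it_cg} and~\ref{it_courant} the sets
$\{a \cdot x > 0\}$ and $\{a \cdot x < 0\}$ are connected in $\Sigma$. Their intersections with
$H$ are their images under $(x,z) \mapsto (x,\abs{z})$, and so are connected too. Two disjoint
paths in a disc cannot join interlaced pairs of boundary points. Hence there are no four
cyclically ordered points of $\Gamma$ at which $a \cdot x$ alternates in sign. Also
$a \cdot x \not\equiv 0$ on $\Gamma$, as $\Sigma$ is not planar. By~\eqref{eq_y}, $a \cdot y$ is
unimodal on $\partial H$.

We may thus define $\psi = z \circ y^{-1}$ on $\Omega$. Let $\xi,\xi^\perp$ be an orthonormal
basis of a tangent plane to $H$, and let $\nu_3$ be the vertical component of the unit normal.
Then
\[
	\abs{dy(\xi)}^2 - dz(\xi)^2 = \abs{dx(\xi^\perp)}^2 - dz(\xi)^2
	= 1 - \abs{\nabla z}^2 = \nu_3^2.
\]
Moreover $\nu_3 \neq 0$ in $H^\circ$, because $dx_1 \wedge dx_2 = dy_1 \wedge dy_2$ does not
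vanish there. So $G$ is positive definite, that is $\abs{\nabla\psi} < 1$, and $y$ is conformal.
As $\Omega$ is convex, $\psi$ is $1$-Lipschitz. We extend it to $\overline\Omega$ by continuity,
and then to $\bR^2$ by composing with the nearest point projection onto $\overline\Omega$.

The left side of~\eqref{eq_graph_area} is twice the area of $(\Omega,G)$. By conformality this
equals $\int_H \abs{\nabla y}^2 - \abs{\nabla z}^2$, and we conclude
with~\eqref{eq_coordinates}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_steklov}}

We keep the notation $H,\Gamma_i$ for $\Sigma$, and write $H',\Gamma_i'$ for the corresponding
subsets of $M$. Put $\sigma = \sigma_1(M)$ and
\[
	R_i = \int_{\Gamma_i} \abs{x}^2, \qquad Z_i = \int_{\Gamma_i} z^2, \qquad
	t_i = \frac{L_i}{\sigma \ell_i}.
\]
Note that $Z_i > 0$ and $R_i + Z_i = L_i/2$.

\begin{proof}
Let $\kappa: \partial H' \to \partial H$ be an orientation-preserving homeomorphism which maps
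each $\Gamma_i'$ onto $\Gamma_i$ with constant speed $L_i/\ell_i$, and therefore seams onto
seams. Apply Proposition~\ref{prop_hps} on $M$, with $\gamma = y \circ \kappa$, $U = \Omega$
and the function $\psi$ of Lemma~\ref{lem_graph}. The hypotheses hold because
$\psi \circ \gamma = z \circ \kappa$, and $\gamma$ has winding number $\pm 1$ around the points
of $\Omega$. By~\eqref{eq_y} and~\eqref{eq_graph_area}, the inequality reads
\[
	\sum_i \Big( t_i R_i - \frac{Z_i}{t_i} \Big) \geq \sum_i (R_i - Z_i).
\]
This rearranges to
\begin{equation}
	\label{eq_rearranged}
	\frac12 \sum_i (t_i - 1) L_i \geq \sum_i \frac{(t_i - 1)^2}{t_i} Z_i.
\end{equation}
In particular $\sum_i t_i L_i \geq \sum_i L_i$, which is~\eqref{eq_steklov}.

Suppose now that~\eqref{eq_steklov} is an equality. By~\eqref{eq_rearranged} all $t_i$ equal
one, and equality holds in Proposition~\ref{prop_hps}. Let $u,v$ be as defined there, and let
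$\Phi: M \to \bR^3$ be the extension of $(u,\psi \circ v)$ which is even in the first two
components and odd in the third. By~\ref{it_eigen} it is smooth, and its components are first
eigenfunctions. As $\kappa$ has speed $\sigma$ on $\Gamma'$, \ref{it_trace} gives
\begin{equation}
	\label{eq_phi_boundary}
	\Phi = X \circ \kappa \text{ on } \Gamma'.
\end{equation}

Lemma~\ref{lem_rkc} applies to $v$, since its boundary values are a reparametrisation of those
of $y$. Thus $F = y^{-1} \circ v$ is a diffeomorphism between the interiors of $H'$ and $H$. It
preserves the orientation, because the boundary maps of $v$ and $y$ have the same winding
number. By~\ref{it_conformal} the map $v$ is conformal into $(\Omega,G)$, and so is $y$. Hence
$F$ is holomorphic, and ${*d(x \circ F)} = d(y \circ F) = dv = {*du}$. Also
$z \circ F = \psi \circ v$. It follows that for some $c \in \bR^2$,
\[
	X \circ F = \Phi + (c,0).
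\]
As $\Sigma$ is embedded, this shows that $F$ extends continuously to $H'$; the extension maps
$\partial H'$ into $\partial H$. Away from the endpoints of $\Gamma'$ we have
$z \circ F = z \circ \kappa > 0$, and therefore $F(\Gamma') \subset \Gamma$.
By~\eqref{eq_phi_boundary}, both $X$ and $X + (c,0)$ have unit length on $\Gamma$. That is,
$2 c \cdot x + \abs{c}^2 = 0$ there. Integrating this and using~\eqref{eq_coordinates}, we find
$c = 0$.

Consequently $\Phi$ maps $M$ onto $\Sigma$ and commutes with the reflections. By the maximum
principle it maps the interior of $M$ to that of $\Sigma$. It is holomorphic and injective away
from the seams. By continuity and the open mapping theorem, it has both properties on the whole
interior. By~\eqref{eq_phi_boundary} it maps the $i$-th boundary component of $M$ onto that of
$\Sigma$ with constant speed $\sigma$. Thus $\Phi$ is the required diffeomorphism.

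Conversely, suppose that such a diffeomorphism exists and has speed $k$ on the boundary. Then
$\ell_i = L_i/k$, and $\sigma_1(M) = k$ by~\ref{it_cg} and the conformal invariance of the
Dirichlet energy. So~\eqref{eq_steklov} is an equality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

It remains to apply the comparison in both directions.

\begin{proof}
Let $L_i' = k L_i$ for all $i$. Both surfaces have $\sigma_1 = 1$ by~\ref{it_cg}. Taking
$M = \Sigma'$ in Theorem~\ref{thm_steklov} gives $k \leq 1$, and exchanging the two surfaces
gives $k \geq 1$. Thus~\eqref{eq_steklov} is an equality, and there is a conformal
diffeomorphism $\Phi: \Sigma' \to \Sigma$ which respects the numbering and is an isometry along
the boundary. Its components are first eigenfunctions of $\Sigma'$. By~\ref{it_mult}, $\Phi$ is
the restriction of a linear map $A$ of $\bR^3$.

The quadratic form $\xi \mapsto \abs{A\xi}^2$ is a multiple of the Euclidean one on every tangent
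plane of $\Sigma'$. These planes include an open subset of the Grassmannian, as $\Sigma'$ is
minimal and not planar. Hence $A^{T} A$ is a multiple of the identity. Finally $A$ maps the unit
vectors in $\partial\Sigma'$ to unit vectors, and so $A \in O(3)$.
\end{proof}

\appendix

\section{Modifications for unequal lengths}
\label{app_modifications}

Let $b \geq 3$ and $\Sigma = N_b$, and let $\lambda$ be the common length of the arcs
$\Gamma_i$. We first record the symmetries of the objects $y,\Omega,\psi$ from
Lemma~\ref{lem_graph}.

On $\Gamma$ the derivative $\dot y = x$ can vanish only at the north pole. By
Lemma~\ref{lem_rkc} the fibres of $y: \partial H \to \partial\Omega$ are therefore points or
seams. So the arclength on $\Gamma$ defines a homeomorphism
$s \in \bR / b\lambda\bZ \mapsto y(s) \in \partial\Omega$, where the seams correspond to
$s \in \lambda\bZ$. We write $x(s),z(s)$ accordingly.

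The reflections in the vertical symmetry planes generate a dihedral group of order $2b$. It acts
on $H$, and on the parameter by $s \mapsto \pm s + j\lambda$. An element $g$ of this group,
viewed in $O(2)$, satisfies $d(y \circ g) = (\det g)\, g \, dy$. If we place the centroid of
$\Omega$ at the origin, then it follows that $\Omega$ and $\psi$ are invariant under the dihedral
group formed by the maps $(\det g)\, g$. The arc $y([0,\lambda/2])$ runs across one fundamental
sector $S$ of this group: its endpoints are fixed by two different reflections, and its other
points by none. In suitable polar coordinates $S = \{ 0 \leq \theta \leq \pi/b \}$, and as
$\Omega$ is convex,
\[
	y(s) = \rho(s) e^{i\vartheta(s)} \quad \text{for } 0 \leq s \leq \lambda/2,
\]
where $\rho > 0$ and $\vartheta$ increases strictly from $0$ to $\pi/b$.

We cut the $2b$ copies of $S$ into smaller sectors and reassemble them, so as to move the images
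of the seams to prescribed positions. The idea is Dubinin's~\cite{Dub}, and the next lemma is
an explicit version of it that suffices here.

\begin{lem}
\label{lem_profile}
Let $a_1,\dots,a_b \geq 0$ have sum $b\lambda$. There is a continuous function
$h: \bR / b\lambda\bZ \to [0,\lambda/2]$, made of finitely many linear pieces with slope $\pm 1$,
which vanishes at the points $a_1 + \dots + a_j$ and takes all but finitely many values in
$[0,\lambda/2]$ exactly $2b$ times. If $a_i/2 < q < \lambda/2$ for some $i$, then one may also
arrange for $h$ to have a local maximum with value $q$.
\end{lem}

\begin{proof}
We define $h$ on consecutive intervals of lengths $a_1,\dots,a_b$. If $a_i < \lambda$, let $h$
rise from $0$ to $a_i/2$ and fall back to $0$, and set aside the interval of values
$I_i = [a_i/2,\lambda/2]$. The total length of these intervals is
$\sum_{a_j \geq \lambda} (a_j - \lambda)/2$. Cut them into finitely many subintervals, and
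distribute these among the indices $j$ with $a_j \geq \lambda$, so that $j$ receives total length
$(a_j - \lambda)/2$.

For such $j$, start from the function that rises from $0$ to $\lambda/2$ and falls back to $0$.
For every subinterval $[\alpha,\beta]$ assigned to $j$, interrupt the rise at height $\alpha$ by
a detour up to $\beta$ and back down to $\alpha$. The resulting function is defined on an interval
of length $a_j$. The detours cover every $I_i$ twice, so that in total all but finitely many
values are taken $2b$ times. For the last claim, include $q$ among the points where $I_i$ is cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_max}]
Rescale $M$ so that $\abs{\partial M} = \abs{\partial N_b} = 2b\lambda$. We have to show that
$\sigma = \sigma_1(M) \leq 1$. Let $H'$ be the half of $M$, and parametrise its arcs
$\Gamma_i'$ consecutively by arclength $s \in \bR / b\lambda\bZ$, with $s$ constant on the seams.
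Apply Lemma~\ref{lem_profile} with $a_i = \abs{\Gamma_i'}$, completing the list by zeros if $M$
has fewer than $b$ boundary components. Then $h$ vanishes on the seams.

Let $\theta(s)$ be the total variation of $\vartheta \circ h$ on $[0,s]$. This is continuous and
strictly increasing, and $\theta(b\lambda) = 2b \cdot \pi/b = 2\pi$. Define
\[
	f\big(r e^{i\theta(s)}\big) = r e^{i\vartheta(h(s))} \quad (r \geq 0), \qquad
	\gamma(s) = \rho(h(s)) e^{i\theta(s)}.
\]
The map $f: \bR^2 \to S$ is continuous. The linear pieces of $h$ divide the plane into finitely
many sectors, on each of which $f$ is an isometry. Thus $f$ is $1$-Lipschitz, and it covers
almost every point of $S$ exactly $2b$ times.

Put $\tilde\psi = \psi \circ f$ and $U = f^{-1}(\Omega)$. The former is $1$-Lipschitz, and the
latter is the star-shaped domain bounded by $\gamma$. Since $f \circ \gamma = y \circ h$, the
curve $\gamma$ is Lipschitz, with $\abs{\dot\gamma} = \abs{x \circ h}$ and
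$\tilde\psi \circ \gamma = z \circ h$. In particular $\tilde\psi \circ \gamma$ vanishes on the
seams. Write $R = \int_\Gamma \abs{x}^2$ and $Z = \int_\Gamma z^2$. Counting preimages under
$h$ and $f$, and using the symmetry and~\eqref{eq_graph_area}, we find
\[
	\int_{\Gamma'} \abs{\dot\gamma}^2 = R, \qquad
	\int_{\Gamma'} (\tilde\psi \circ \gamma)^2 = Z, \qquad
	2 \int_U \sqrt{1 - \abs{\nabla\tilde\psi}^2} = R - Z.
\]
Proposition~\ref{prop_hps} now gives $R/\sigma - \sigma Z \geq R - Z$. The left side is strictly
decreasing in $\sigma$, and so $\sigma \leq 1$.

Suppose that $\sigma = 1$. Then equality holds in Proposition~\ref{prop_hps} for every choice of
$h$, and by~\ref{it_eigen} the function $z \circ h$ is smooth on each arc $\Gamma_j'$. Assume that
$a_i < \lambda$ for some $i$. A free boundary minimal surface in the ball is real-analytic up to
its boundary~\cite{DHT}, so $z(s)$ is analytic and non-constant on $[0,\lambda/2]$. Hence there
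is $q \in (a_i/2,\lambda/2)$ with $\dot z(q) \neq 0$. Choose $h$ to have a local maximum with
value $q$. This lies in the interior of some $\Gamma_j'$, and $z \circ h$ is not differentiable
there, a contradiction. Therefore $M$ has $b$ boundary components, all of length $2\lambda$. Then
\eqref{eq_steklov} is an equality for $M$ and $N_b$, and Theorem~\ref{thm_steklov} provides the
conformal diffeomorphism. The converse follows as in that theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_area}]
A surface $\Sigma \in \calF_2 \cup \dots \cup \calF_b$ is mirrored, and
$\sigma_1(\Sigma) \abs{\partial\Sigma} = 2\abs{\Sigma}$ by~\ref{it_cg}. Hence
$\abs{\Sigma} \leq \abs{N_b}$ by Theorem~\ref{thm_max}. In case of equality $\Sigma$ has $b$
boundary components of the same length, and Corollary~\ref{cor_symmetry} applies.
\end{proof}

\end{document}
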